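\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,booktabs,hyperref}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
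\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Unitary Witt Class Beyond Type A]{A Unitary Witt Class Beyond the Verlinde Categories of Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary modular category $\cR$ of rank $11$ has recently been conjectured not to be Witt equivalent to any Chern--Simons theory. The difficulty is that $\cR$ might arise from an unknown \'etale algebra in a Verlinde category of very high rank. We give an obstruction that needs no classification of \'etale algebras, by reducing Galois signs modulo $4$. It proves the conjecture for all products of $SU(N)_k$ and abelian theories, with no restriction on $N$ or $k$. The class of $\cR$ has infinite order modulo these classes, and this remains true if one adds all weakly integral categories, all Verlinde categories with $35\nmid k+h^\vee$, and the zestings of all of these. For the remaining Verlinde categories we obtain an explicit necessary condition in terms of the root system.
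\end{abstract}

\maketitle

\section{Introduction}

Many known modular categories are built from the Verlinde categories $\cC(\mfg,k)$, where $\mfg$ is a simple Lie algebra and $k$ a positive integer. The usual tools are Deligne products, condensation, gauging and zesting \cite{zesting}. Galindo, Mora and Rowell \cite{GMR} computed the zestings of Verlinde categories for the universal grading, motivated by modular data in the tables of Ng, Rowell and Wen \cite{NRW} that are hard to realize. It is natural to ask whether such constructions can reach every unitary modular category.

The \emph{Witt group} makes this question precise. Davydov, M\"uger, Nikshych and Ostrik asked whether the classes of the $\cC(\mfg,k)$ generate the group of all pseudo-unitary Witt classes \cite[Section 6]{DMNO}. Exotic examples such as the center of the Haagerup category do not bear on this, because Drinfeld centers are Witt trivial.

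The leading candidate for a negative answer is a rank $11$ datum from \cite{NRW}, with central charge $32/5$ and $T$-matrix of order $35$. Berean-Dutcher, C\'ordova, Parra-Martinez and Tuddenham \cite{Atlas,Fsymbols} have realized it by a unitary modular category $\cR$. They conjecture that $\cR$ is not Witt equivalent to any Chern--Simons theory, and they show that a Chern--Simons theory condensing to $\cR$ would have rank greater than $10^4$.

The published tools do not exclude parents of high rank. Signatures and higher central charges \cite{NRWZ} take values in torsion groups, and \cite{Atlas} finds a candidate parent of rank about $10^{14}$ that passes all known tests. Exceptional \'etale algebras are confined to finitely many levels for each fixed $\mfg$ \cite{Sch,Gan}, and those of super-transitivity one in type $A$ are classified in \cite{EMK}. Here, however, one must rule out every \'etale algebra at every rank and level, since a single sporadic one could produce $\cR$.

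In this article we do so for type $A$. Let $\cW_0$ be the subgroup of the Witt group generated by the classes of:
\begin{enumerate}
\item the categories $SU(N)_k=\cC(\mathfrak{sl}_N,k)$, for all $N\ge2$ and $k\ge1$;
\item the weakly integral modular categories, which include the pointed ones;
\item the categories $\cC(\mfg,k)$ of any type with $35\nmid k+h^\vee$.
\end{enumerate}
By Lemma \ref{lem:zesting}, zesting does not lead out of $\cW_0$.

\begin{maintheorem}
The class of $\cR$ has infinite order modulo $\cW_0$. Moreover, $\cR$ is not a Deligne factor of any condensation of a product of categories from (1)--(3) and their reverses.
\end{maintheorem}

The main content is case (1). We do not settle the full conjecture of \cite{Atlas}: factors that are not of type $A$ and have $35\mid k+h^\vee$ remain open. Theorem \ref{th:main} gives a necessary condition on them.

Our starting point is the Galois parity rule \cite{CG}, a standard tool in the study of modular invariants. We treat the parity as a diagonal operator and conjugate it by an element of order $7$ of the modular group representation. In a Verlinde category the parity is a product over positive roots, so modulo $4$ it becomes a sum over positive roots. This forces certain objects of a condensation to contain a weight $\mu$ for which $\mu+\rho$ is conjugate to a point on a root string through $\rho$. Dual roots cancel in pairs. In type $A$ the dimensions of the surviving weights have the signs of a quotient of just two sines, and the dimensions of $\cR$ do not.

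The paper is organized as follows. Section \ref{sec:prelim} recalls Galois symmetry, condensation and the Witt group. Section \ref{sec:support} defines the obstruction, which we call the odd support. Section \ref{sec:computing} computes it for weakly integral categories and for $\cR$. Section \ref{sec:Verlinde} treats the Verlinde categories, and Subsection \ref{subsec:main} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BK,EGNO} for the basic theory. All modular categories in this paper are pseudo-unitary and carry the spherical structure with positive dimensions. We write $\ee(x)=e^{2\pi ix}$.

\subsection{Modular data and Galois symmetry}

Let $\cM$ be a modular category with dimensions $d_X$ and twists $\theta_X$. Let $s$ be its unitary $S$-matrix, so that $s_{\unit,X}=d_X/\sqrt{\dim\cM}$, and let $t=\operatorname{diag}(\theta_X)$. These matrices act on the space with basis $e_X$, $X\in\Irr(\cM)$, and $s^2e_X=e_{X^*}$. The reverse category $\cM^{\rev}$ has the complex conjugate matrices.

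The pair $(s,t)$ defines a projective representation of $SL_2(\Z)$. By \cite{NS}, it factors through $SL_2(\Z/n)$, where $n$ is the order of $t$.

The entries of $s$ lie in $\Q^{\mathrm{ab}}$. For each $\sigma\in\Gal(\Q^{\mathrm{ab}}/\Q)$ there are a permutation $\hat\sigma$ of $\Irr(\cM)$ and signs $\epsilon_\sigma(X)$ such that
\begin{equation}\label{eq:galois}
\sigma(s_{X,Y})=\epsilon_\sigma(X)\,s_{\hat\sigma X,Y};
\end{equation}
see \cite{dBG,CG}. Taking $Y=\unit$ shows that $\epsilon_\sigma(X)$ is the sign of $\sigma(s_{\unit,X})$.

\subsection{Condensation}

Let $A$ be a connected \'etale algebra in $\cM$. The category $\cL=\cM_A^0$ of local $A$-modules is called a \emph{condensation} of $\cM$. It is a pseudo-unitary modular category of dimension $\dim\cM/d_A^2$. The \emph{branching matrix}
\[
B_{X,\mu}=\dim\Hom_{\cM}(\mu,X),\qquad X\in\Irr(\cL),\quad\mu\in\Irr(\cM),
\]
satisfies
\begin{equation}\label{eq:branching}
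s^{\cL}B=Bs^{\cM},\qquad t^{\cL}B=Bt^{\cM},\qquad Be_{\unit}=e_{\unit}.
\end{equation}
See \cite[Section 4]{KO} and \cite[Sections 3 and 5]{DMNO}. The first identity implies $B_{X^*,\mu^*}=B_{X,\mu}$. The next lemma is the parity rule of \cite{CG}.

\begin{lemma}\label{lem:parity}
If $B_{X,\mu}\neq0$, then $\theta_X=\theta_\mu$ and $d_Xd_\mu$ is totally positive.
\end{lemma}

\begin{proof}
The first claim is the second identity in \eqref{eq:branching}. Since $B$ is rational, it intertwines the signed permutation matrices $\sigma(s)s^{-1}$ of $\cM$ and $\cL$. This says that
\[
B_{\hat\sigma X,\hat\sigma\mu}=\epsilon_\sigma(X)\epsilon_\sigma(\mu)B_{X,\mu}.
\]
The entries of $B$ are non-negative, so $\epsilon_\sigma(X)=\epsilon_\sigma(\mu)$ whenever $B_{X,\mu}\ne0$. This applies also to the two unit objects. Hence $\sigma(d_X)$ and $\sigma(d_\mu)$ have the same sign.
\end{proof}

\subsection{The Witt group and zesting}

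The Witt group \cite{DMNO} consists of non-degenerate braided fusion categories modulo Drinfeld centers. Its product is $\boxtimes$, and $[\cM]^{-1}=[\cM^{\rev}]$. Condensation preserves the Witt class.

A category is \emph{completely anisotropic} if $\unit$ is its only connected \'etale algebra. By \cite[Theorem 5.13]{DMNO} and its proof, each class contains exactly one such category up to braided equivalence. It is obtained from any member of the class by condensing a maximal connected \'etale algebra.

\begin{lemma}\label{lem:zesting}
Let $\cB^\lambda$ be a braided zesting of a modular category $\cB$ for its universal grading, as in \cite{GMR}. Then $[\cB^\lambda][\cB]^{-1}$ is the class of a weakly integral modular category.
\end{lemma}

\begin{proof}
The category $\cB^\lambda$ is modular, has the same dimension as $\cB$, and contains $\cB_{\mathrm{ad}}$ as a braided subcategory \cite{zesting}. The tensor product $\cB_{\mathrm{ad}}\boxtimes\cB_{\mathrm{ad}}^{\rev}\to\cB_{\mathrm{ad}}$ is a central functor. By \cite[Lemma 3.5]{DMNO}, its right adjoint sends $\unit$ to a connected \'etale algebra, whose underlying object is $\bigoplus_{X\in\Irr(\cB_{\mathrm{ad}})}X\boxtimes X^*$. Condensing this algebra in $\cB^\lambda\boxtimes\cB^{\rev}$ gives a category of dimension $(\dim\cB/\dim\cB_{\mathrm{ad}})^2$, which is an integer.
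\end{proof}

\section{The Odd Support of Modular Data}\label{sec:support}

Fix an odd prime $p$ and an automorphism $\sigma\in\Gal(\Q^{\mathrm{ab}}/\Q)$. Let $\cO$ be the ring of algebraic numbers $x$ such that $mx$ is an algebraic integer for some odd integer $m$. It is stable under complex conjugation, and $\cO\cap\Q=\Z_{(2)}$. Every maximal ideal of $\cO$ contains $2$, so $1+2\cO$ is a group of units.

\subsection{Definition}

For a modular category $\cM$, write $t=t_pt_{p'}$, where $t_p$ and $t_{p'}$ are powers of $t$ of $p$-power order and of order prime to $p$, respectively. Put
\[
U=s\,t_p\,s^{-1},\qquad \varepsilon=\operatorname{diag}\bigl(\sgn\sigma(d_X)\bigr).
\]

\begin{lemma}\label{lem:commute}
The unitary matrix $U$ commutes with $t_{p'}$.
\end{lemma}

\begin{proof}
The two matrices represent elements in different factors of the Chinese remainder decomposition of $SL_2(\Z/n)$. Hence they commute up to a scalar. Their orders are coprime, so the scalar is $1$.
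\end{proof}

\begin{definition}
Define the vector $h=h^{\cM}=\sum_Xh_Xe_X$ by
\begin{equation}\label{eq:h}
U\varepsilon U^{-1}e_{\unit}=e_{\unit}+2h.
\end{equation}
We call $\cM$ \emph{$2$-integral} if every $h_X$ lies in $\cO$. In that case the \emph{odd support} of $\cM$ is
\[
\Omega(\cM)=\{X\in\Irr(\cM)\;:\;X\neq\unit,\ X=X^*,\ h_X\notin2\cO\}.
\]
\end{definition}

The matrices $s$, $t$ and $\varepsilon$ commute with duality, so $h_{X^*}=h_X$. Reversing the braiding conjugates $h$. It therefore changes neither $2$-integrality nor the set of labels $\Omega(\cM)$.

\subsection{Products and condensations}

\begin{proposition}\label{prop:product}
Let $\cM$ be $2$-integral. Then $\cM\boxtimes\cM'$ is $2$-integral if and only if $\cM'$ is, and in that case
\[
\Omega(\cM\boxtimes\cM')=\{X\boxtimes\unit:X\in\Omega(\cM)\}\cup\{\unit\boxtimes Y:Y\in\Omega(\cM')\}.
\]
\end{proposition}

\begin{proof}
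For the product, the left side of \eqref{eq:h} is $(e_{\unit}+2h)\otimes(e_{\unit}+2h')$. Thus
\[
h^{\cM\boxtimes\cM'}=h\otimes e_{\unit}+e_{\unit}\otimes h'+2\,h\otimes h'.
\]
If $\cM'$ is $2$-integral, this proves both claims. Conversely, the components at the objects $\unit\boxtimes Y$ form the vector $h_{\unit}e_{\unit}+(1+2h_{\unit})h'$. If they lie in $\cO$, then so do those of $h'$, because $1+2h_{\unit}$ is a unit.
\end{proof}

\begin{proposition}\label{prop:condensation}
Let $\cL$ be a condensation of a $2$-integral modular category $\cM$. Then $\cL$ is $2$-integral. For every $X\in\Omega(\cL)$ there is $\mu\in\Omega(\cM)$ such that $\theta_\mu=\theta_X$ and $d_Xd_\mu$ is totally positive.
\end{proposition}

\begin{proof}
By \eqref{eq:branching} and Lemma \ref{lem:parity}, the matrix $B$ intertwines $s$, $t_p$ and $\varepsilon$, and it sends $e_{\unit}$ to $e_{\unit}$. Hence $h^{\cL}=Bh^{\cM}$, and $\cL$ is $2$-integral.

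For $X\in\Omega(\cL)$ we have $B_{X,\unit}=0$, so
\[
h^{\cL}_X=\sum_{\mu\ne\unit}B_{X,\mu}h^{\cM}_\mu .
\]
Since $X=X^*$, the terms for $\mu$ and $\mu^*$ are equal. The objects that are not self-dual therefore contribute an element of $2\cO$. As $h_X^{\cL}\notin2\cO$, some $\mu\in\Omega(\cM)$ has $B_{X,\mu}\ne0$. Now apply Lemma \ref{lem:parity}.
\end{proof}

\section{Computing Some Odd Supports}\label{sec:computing}

\subsection{Weakly integral categories}

\begin{proposition}\label{prop:weaklyintegral}
A weakly integral modular category is $2$-integral and has empty odd support.
\end{proposition}

\begin{proof}
Each $d_X^2$ is an integer \cite[Proposition 8.27]{ENO}, so $\sigma(d_X)=\varepsilon_Xd_X$. Let $J=\hat\sigma(\unit)$. Since $\sigma$ fixes the global dimension, \eqref{eq:galois} gives $d_J=1$ and $s_{J,X}=\varepsilon_Xs_{\unit,X}$. By the Verlinde formula, $\varepsilon=sN_Js^{-1}$, where $N_J$ is the permutation matrix of tensoring by $J$. In particular $J\otimes J\cong\unit$.

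The double braiding of $J$ with a simple object is then $\pm1$. Hence $\theta_{J\otimes X}=\pm\theta_J\theta_X$ and $\theta_J^4=1$. As $p$ is odd, $N_J$ commutes with $t_p$. Thus $\varepsilon$ commutes with $U$, and $h=0$.
\end{proof}

\subsection{The rank 11 category}\label{subsec:R}

Put
\[
a_\pm=\sqrt{\frac{5\pm\sqrt5}{10}}\in\Q(\ee(1/20)).
\]
We denote by $\cR$ any modular category with the dimensions and twists in Table \ref{table:R}. These are, in closed form, the dimensions and twists of the rank $11$ datum of \cite{NRW} with central charge $32/5$ and global dimension $1964.59\ldots$. We rely on \cite{Atlas,Fsymbols} only for the existence of a unitary $\cR$; our proofs use nothing about $\cR$ beyond the table. The pairs $(d_X,\theta_X)$ are distinct, so every simple object is self-dual.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llrl}
\toprule
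$X$ & $s_{\unit,X}$ & $d_X\approx$ & $\theta_X$\\
\midrule
$\unit$ & $\frac12(a_+/\sqrt7-a_-^2)$ & $1$ & $1$\\
$X_1$ & $\frac12(a_+/\sqrt7+a_-^2)$ & $13.25$ & $1$\\
$X_2$ & $\frac12(a_+^2-a_-/\sqrt7)$ & $11.63$ & $\ee(1/5)$\\
$X_3$ & $\frac12(a_+^2+a_-/\sqrt7)$ & $20.44$ & $\ee(1/5)$\\
$X_4$ & $1/\sqrt5$ & $19.82$ & $\ee(3/5)$\\
$Y_j$, $j=3,5,6$ & $a_+/\sqrt7$ & $14.25$ & $\ee(j/7)$\\
$Z_j$, $j=3,5,6$ & $a_-/\sqrt7$ & $8.81$ & $\ee(1/5+j/7)$\\
\bottomrule
\end{tabular}
\caption{Dimensions and twists of $\cR$.}
\label{table:R}
\end{table}

For $u\in\Z_7^\times$, let $\sigma_u$ be the automorphism of $\Q^{\mathrm{ab}}$ that raises roots of unity of $7$-power order to the power $u$ and fixes those of order prime to $7$. It fixes $a_\pm$, and it fixes or negates $\sqrt7$ according as $u$ is a square or not. Write $\iota=\sigma_{-1}$, which negates $\sqrt7$, and put $\delta=d_{Y_j}$.

\begin{lemma}\label{lem:delta}
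We have $\sigma_u(\delta)=\delta$ if $u$ is a square, and $\sigma_u(\delta)=\iota(\delta)$ otherwise. The number $\delta\,\iota(\delta)$ lies in $\Q(\sqrt5)$. It is positive and its conjugate is negative.
\end{lemma}

\begin{proof}
The first claim is clear from the table. The table also gives
\begin{equation}\label{eq:s00}
\iota(s_{\unit,\unit})=-s_{\unit,X_1},\qquad
s_{\unit,\unit}\,s_{\unit,X_1}=\frac14\Bigl(\frac{a_+^2}{7}-a_-^4\Bigr)=\frac{\sqrt5-2}{35}.
\end{equation}
Hence $\delta\,\iota(\delta)=5a_+^2(2+\sqrt5)$. Its conjugate is $5a_-^2(2-\sqrt5)<0$.
\end{proof}

The norm of $a_+^2/7$ from $\Q(\sqrt5)$ is $1/245$, which is not a square. So $a_+/\sqrt7$ has degree $4$, with conjugates $\pm a_+/\sqrt7$ and $\pm a_-/\sqrt7$. We may therefore choose
\begin{equation}\label{eq:choice}
p=7,\qquad \sigma(a_+/\sqrt7)=a_-/\sqrt7 .
\end{equation}
This $\sigma$ interchanges $a_+^2$ and $a_-^2$.

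\begin{proposition}\label{prop:R}
With the choice \eqref{eq:choice}, the category $\cR$ is $2$-integral. Its odd support is contained in $\{X_1,Y_3,Y_5,Y_6\}$ and contains some $Y_j$. Moreover, $\cR$ is completely anisotropic.
\end{proposition}

\begin{proof}
Step 1: Compute $h$.
Let $V_0$ be the span of the basis vectors labeled $\unit,X_1,Y_3,Y_5,Y_6$. It is the fixed space of $t_{7'}$, so it is stable under $U$ by Lemma \ref{lem:commute}. We have
\[
\sigma(s_{\unit,\unit})=\tfrac12(a_-/\sqrt7-a_+^2)<0,\qquad \sigma(s_{\unit,X_1})>0,\qquad\sigma(s_{\unit,Y_j})>0.
\]
Thus on $V_0$ the matrix $\varepsilon$ fixes $e_{\unit}$ and negates its orthogonal complement. It follows that
\begin{equation}\label{eq:hR}
h=\overline{U_{\unit,\unit}}\;Ue_{\unit}-e_{\unit}\in V_0 .
\end{equation}

Step 2: Integrality.
By \eqref{eq:s00}, the number $1/s_{\unit,X_1}$ is a conjugate of $-\sqrt{\dim\cR}$, hence an algebraic integer. The second identity in \eqref{eq:s00} then shows that $s_{\unit,\unit}\in\cO$. The entries of $s/s_{\unit,\unit}$ are algebraic integers. So $s$, $U$ and $h$ have entries in $\cO$.

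Step 3: The components at the $Y_j$.
Put
\[
\omega=\sum_{j=3,5,6}\bigl(\ee(j/7)-1\bigr)=\frac{-7-i\sqrt7}{2}.
\]
The diagonal matrix $t_7-1$ is supported on the $Y_j$ and $Z_j$, and $s_{\unit,Y_j}^2+s_{\unit,Z_j}^2=1/7$. Writing $U=1+s(t_7-1)s^{-1}$, we get
\[
U_{\unit,\unit}=1+\frac\omega7=\frac{7-i\sqrt7}{14}.
\]
No object other than $X_1$ has dimension $d_{X_1}$. Hence \eqref{eq:galois} and \eqref{eq:s00} give $s_{X_1,X}=-\iota(s_{\unit,X})$ for all $X$. This equals $s_{\unit,X}$ for $X=Y_j$ and $X=Z_j$, so
\[
U_{X_1,\unit}=\frac\omega7=\frac{-7-i\sqrt7}{14}.
\]
Both entries have squared modulus $2/7$. Since $Ue_{\unit}$ is a unit vector in $V_0$, we obtain $\sum_j|U_{Y_j,\unit}|^2=3/7$. By \eqref{eq:hR},
\[
\sum_j|h_{Y_j}|^2=\frac27\cdot\frac37=\frac6{49}\notin4\cO .
\]
Therefore some $h_{Y_j}$ is not in $2\cO$.

Step 4: Anisotropy.
This is also observed in \cite{Atlas}. By Lemma \ref{lem:parity}, each simple summand of a connected \'etale algebra has trivial twist and totally positive dimension. The only non-trivial object with trivial twist is $X_1$, and $\sigma(d_{X_1})<0$.
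\end{proof}

\section{Verlinde Modular Data}\label{sec:Verlinde}

In the first two subsections, $p$ is again any odd prime and $\sigma$ is arbitrary.

\subsection{Modular data}

Let $\mfg$ be a simple Lie algebra with positive roots $\Delta_+$, Weyl group $W$, Weyl vector $\rho$ and weight lattice $P$. Normalize the inner product so that long roots have squared length $2$, and use it to regard the coroot lattice $Q^\vee$ as a sublattice of $P$. Put
\[
\kappa=k+h^\vee,\qquad \Pi=P/\kappa Q^\vee,\qquad q(x)=\ee\Bigl(\frac{\langle x,x\rangle}{2\kappa}\Bigr),\qquad \chi_a(x)=\ee\Bigl(\frac{\langle a,x\rangle}{\kappa}\Bigr).
\]
Then $q$ is a non-degenerate quadratic form on the finite group $\Pi$. On the space $\C[\Pi]$ with basis $[x]$, $x\in\Pi$, define
\[
\mathsf S[x]=|\Pi|^{-1/2}\sum_{y\in\Pi}\chi_{-x}(y)[y],\qquad \mathsf T[x]=q(x)[x],\qquad v_x=\sum_{w\in W}\sgn(w)[wx].
\]
Call $x$ \emph{regular} if $\langle x,\gamma\rangle\notin\kappa\Z$ for every root $\gamma$. If $x$ is not regular, then $v_x=0$. If it is, its $W$-orbit contains $\mu+\rho$ for a unique $\mu\in\Irr(\cC(\mfg,k))$, which we denote by $\mu(x)$.

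We identify $e_\mu$ with $v_{\mu+\rho}$. The Kac--Peterson formulas \cite[Theorem 3.3.20]{BK} say that $s$ and $t$ are the restrictions of $\mathsf S$ and $\mathsf T$ to the span of these vectors, up to scalar roots of unity. For $r\in\Q/\Z$ put $\Sigma(r)=2|\sin\pi r|$. Then for regular $x$,
\begin{equation}\label{eq:qdim}
d_{\mu(x)}=\prod_{\gamma\in\Delta_+}\frac{\Sigma(\langle x,\gamma\rangle/\kappa)}{\Sigma(\langle\rho,\gamma\rangle/\kappa)} .
\end{equation}
Duality is induced by $x\mapsto x^*=-w_0x$, where $w_0$ is the longest element of $W$. This isometry fixes $\rho$ and permutes $\Delta_+$.

\subsection{The odd support of a Verlinde category}

Write $\Pi=\Pi_p\oplus\Pi_{p'}$ for the orthogonal decomposition into the $p$-part and the prime-to-$p$ part. The components of $x\in\Pi$ are denoted by $x_p$ and $x_{p'}$. They are integer multiples of $x$.

\begin{theorem}\label{th:strings}
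Every Verlinde category is $2$-integral. Each object in its odd support has the form $\mu(\rho+j\gamma_p)$, where $j\in\Z$ and $\gamma$ is a positive root with $\gamma^*=\gamma$.
\end{theorem}

\begin{proof}
Step 1: The operator $U$.
Let $\mathsf T_p[x]=q(x_p)[x]$ and $\mathsf U=\mathsf S\mathsf T_p\mathsf S^{-1}$. Up to a root of unity, $U$ is the restriction of $\mathsf U$. Under $\C[\Pi]=\C[\Pi_p]\otimes\C[\Pi_{p'}]$, the operator $\mathsf U$ acts on the first factor only. So it preserves the span of each coset of $\Pi_p$. Since $|\Pi_p|$ is odd, $\mathsf U^{\pm1}$ and $U^{\pm1}$ have entries in $\cO$.

For $a\in\Pi_p$, let $M_a[x]=\chi_a(x)[x]$ and $L_a[x]=[x+a]$. The definitions give
\[
\mathsf SL_a=M_{-a}\mathsf S,\qquad \mathsf SM_a=L_a\mathsf S,\qquad \mathsf T_pL_a\mathsf T_p^{-1}=q(a)L_aM_a .
\]
Consequently
\begin{equation}\label{eq:heisenberg}
\mathsf UM_a\mathsf U^{-1}=q(a)\,M_aL_{-a}.
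\end{equation}

Step 2: The parity modulo $4$.
For $r\in\Q/\Z$, put $f(r)=1$ if $\sigma(\Sigma(r))<0$, and $f(r)=0$ otherwise. Define functions on $\Pi$, which we also regard as diagonal operators, by
\[
F_\gamma(x)=f(\langle x,\gamma\rangle/\kappa),\qquad F=\sum_{\gamma\in\Delta_+}F_\gamma .
\]
Since $f$ is even, $F$ is $W$-invariant. By \eqref{eq:qdim}, $\varepsilon$ is the restriction of $(-1)^{F-F(\rho)}$. Now $(-1)^m\equiv1+2m\pmod 4$ for every integer $m$. By Step 1, the vector $h$ therefore has entries in $\cO$, and
\begin{equation}\label{eq:hmod2}
h\equiv UFU^{-1}e_{\unit}-F(\rho)e_{\unit}\pmod{2\cO}.
\end{equation}

Step 3: The contribution of one root.
On the coset $\rho+\Pi_p$ we have $\chi_\gamma(x)=\chi_{\gamma_p}(x)\chi_{\gamma_{p'}}(\rho)$. So on this coset $F_\gamma$ is an integer-valued function of $\chi_{\gamma_p}(x)$, which is a root of unity of $p$-power order. By Fourier inversion on a cyclic $p$-group, $F_\gamma$ agrees there with an $\cO$-linear combination of the $M_{j\gamma_p}$. Then \eqref{eq:heisenberg} gives
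\[
\mathsf UF_\gamma\mathsf U^{-1}[\rho]=\sum_jc_{\gamma,j}\,[\rho+j\gamma_p],\qquad c_{\gamma,j}\in\cO .
\]
Put $g_\gamma=\sum_jc_{\gamma,j}v_{\rho+j\gamma_p}$. Both $\mathsf U$ and $F$ commute with $W$, so
\begin{equation}\label{eq:sumroots}
UFU^{-1}e_{\unit}=\sum_{\gamma\in\Delta_+}g_\gamma .
\end{equation}

Step 4: Cancellation.
The map $[x]\mapsto[x^*]$ fixes $[\rho]$, commutes with $\mathsf U$, conjugates $F_\gamma$ to $F_{\gamma^*}$, and sends $v_x$ to $v_{x^*}$. Hence it sends $g_\gamma$ to $g_{\gamma^*}$ and $e_\mu$ to $e_{\mu^*}$. If $\mu$ is self-dual, then $g_\gamma$ and $g_{\gamma^*}$ have the same component at $\mu$. The roots with $\gamma\ne\gamma^*$ thus contribute an element of $2\cO$ to that component of \eqref{eq:sumroots}.

If $\mu$ lies in the odd support, \eqref{eq:hmod2} now shows that $e_\mu$ occurs in $g_\gamma$ for some $\gamma=\gamma^*$. This is the claim.
\end{proof}

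\begin{example}
The category $SU(2)_{28}$ condenses to the Fibonacci category. The two local modules have highest weights $\{0,10,18,28\}$ and $\{6,12,16,22\}$. Take $p=5$ and $\sigma(\sqrt5)=-\sqrt5$. The Fibonacci object $\tau$ has $|h_\tau|^2=1/5$, so it lies in the odd support. The non-trivial weights allowed by Theorem \ref{th:strings} are $10,12,22,24$. As Proposition \ref{prop:condensation} predicts, $\tau$ contains at least one of them.
\end{example}

\subsection{Type A}

\begin{corollary}\label{cor:typeA}
If $\mu\in\Omega(SU(N)_k)$, then $d_\mu$ is a totally positive number times $\Sigma(r)/\Sigma(r')$, where $r,r'\in\Q/\Z$ are non-zero and $r-r'$ has $p$-power order.
\end{corollary}

\begin{proof}
In standard coordinates the self-dual positive roots are the $\epsilon_i-\epsilon_{N+1-i}$ with $i\le N/2$. They are mutually orthogonal. By Theorem \ref{th:strings}, $\mu=\mu(x)$ with $x=\rho+j\gamma_p$ for one such root $\gamma$. In particular $x^*=x$.

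Consider the factors of \eqref{eq:qdim}. Two roots $\beta\neq\beta^*$ give equal factors. Their product is the square of a non-zero totally real number, so it is totally positive. A self-dual root other than $\gamma$ gives the factor $1$. What remains is the factor of $\gamma$, with $r=\langle x,\gamma\rangle/\kappa$ and $r'=\langle\rho,\gamma\rangle/\kappa$. These are non-zero because $x$ and $\rho$ are regular. Their difference has $p$-power order because $x-\rho\in\Pi_p$.
\end{proof}

We now show that the dimension $\delta$ of Subsection \ref{subsec:R} does not have the signs of such a quotient.

\begin{lemma}\label{lem:sines}
Let $r,r'\in\Q/\Z$ be non-zero, and suppose that $r-r'$ has $7$-power order. Then $\delta\,\Sigma(r)/\Sigma(r')$ is not totally positive.
\end{lemma}

\begin{proof}
Write $r=\xi+2\eta$ and $r'=\xi+2\eta'$, where $\xi\in\Q$ has denominator prime to $7$ and $\eta,\eta'\in\Z[1/7]/\Z$. Put $\phi(y)=\sin(\pi\xi+2\pi y)$ for $y\in\Z[1/7]/\Z$. Then $\Sigma(r)=\pm2\phi(\eta)$, $\Sigma(r')=\pm2\phi(\eta')$, and
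\[
\sigma_u(\phi(y))=\phi(uy),\qquad u\in\Z_7^\times .
\]
Suppose that $z=\pm\delta\,\phi(\eta)/\phi(\eta')$ is totally positive for one choice of sign. Interchanging $\eta$ and $\eta'$ multiplies $z$ by a totally positive number. So we may assume that the order $7^c$ of $\eta$ is at least the order of $\eta'$.

\emph{Case 1: the orders are equal.}
The group $G=(\Z/7^{c+1})^\times$, of order $6\cdot7^c$, acts through the $\sigma_u$ on a cyclotomic field containing all these numbers. The numbers $\phi(\eta)$ and $\phi(\eta')$ lie in one $G$-orbit. By Lemma \ref{lem:delta},
\[
\prod_{u\in G}\sigma_u(z)=\bigl(\delta\,\iota(\delta)\bigr)^{3\cdot7^c}.
\]
The left side is totally positive. The right side is not, again by Lemma \ref{lem:delta}.

\emph{Case 2: the orders differ and $c\ge2$.}
The elements $u=1+7^{c-1}j$, $0\le j\le6$, are squares in $\Z_7^\times$ and fix $\eta'$. So $\sigma_u(z)/z=\phi(u\eta)/\phi(\eta)$, and the seven numbers $\phi(u\eta)$ are non-zero and of the same sign. But the $u\eta$ form a coset of $\frac17\Z/\Z$, so these numbers sum to zero.

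\emph{Case 3: $c=1$ and $\eta'=0$.}
None of the seven numbers $\phi(j/7)$ is zero. For each square $u$, the quotient $\phi(u\eta)/\phi(\eta)=\sigma_u(z)/z$ is totally positive. Hence $\phi(j/7)$ has constant sign on $\{1,2,4\}$ and constant sign on $\{3,5,6\}$.

On the other hand, the sign of $\sin(\pi\xi+2\pi j/7)$ divides $\Z/7$ into two arcs of consecutive residues, of lengths $4$ and $3$. Neither of our two sets fits in an arc of length $3$. So both lie in the arc of length $4$, which is impossible because their union has six elements.
\end{proof}

\subsection{Witt classes of Verlinde categories and the rank 11 category}\label{subsec:main}

We can now prove the main results. We use the choice \eqref{eq:choice}.

\begin{theorem}\label{th:main}
Let $\cM$ be a Deligne product of Verlinde categories, their reverses, weakly integral modular categories and copies of $\cR^{\rev}$. Suppose that some condensation of $\cM$ is braided equivalent to $\cR\boxtimes\cE$ for a modular category $\cE$. Then one of the factors of $\cM$ is $\cC(\mfg,k)$ or its reverse, where:
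\begin{enumerate}
\item $\mfg$ is not of type $A$;
\item $35$ divides $k+h^\vee$;
\item for some positive root $\gamma=\gamma^*$ and some integer $j$, the weight $\mu=\mu(\rho+j\gamma_7)$ has twist of order $7$, and $\delta\,d_\mu$ is totally positive.
\end{enumerate}
\end{theorem}

\begin{proof}
All factors of $\cM$ are $2$-integral, by Propositions \ref{prop:weaklyintegral} and \ref{prop:R} and Theorem \ref{th:strings}. By Propositions \ref{prop:product} and \ref{prop:condensation}, so are $\cM$, $\cR\boxtimes\cE$ and $\cE$. By Propositions \ref{prop:product} and \ref{prop:R}, the odd support of $\cR\boxtimes\cE$ contains $Y_i\boxtimes\unit$ for some $i\in\{3,5,6\}$. Propositions \ref{prop:condensation} and \ref{prop:product} then give a single factor $\cM_0$ of $\cM$ and an object $\mu\in\Omega(\cM_0)$ such that
\[
\theta_\mu=\ee(i/7),\qquad \delta\,d_\mu\ \text{is totally positive}.
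\]

The factor $\cM_0$ is not weakly integral, by Proposition \ref{prop:weaklyintegral}. It is not $\cR^{\rev}$, because the twists on $\Omega(\cR^{\rev})$ lie in $\{1,\ee(1/7),\ee(2/7),\ee(4/7)\}$. So it is $\cC(\mfg,k)$ or its reverse, and Theorem \ref{th:strings} gives (3). Corollary \ref{cor:typeA} and Lemma \ref{lem:sines} give (1).

It remains to prove (2). Outside type $A$, the index of $Q^\vee$ in $P$ has no prime factor other than $2$ and $3$. Since $\mu\ne\unit$, we have $\Pi_7\neq0$, and so $7\mid\kappa$.

By \eqref{eq:qdim}, $d_\mu$ lies in $K=\Q(\ee(1/24\kappa))$. Suppose that $5\nmid\kappa$. Then some automorphism of $\Q^{\mathrm{ab}}$ fixes $K$ and negates $\sqrt5$. It fixes $d_\mu\,\iota(d_\mu)$ and, by Lemma \ref{lem:delta}, changes the sign of $\delta\,\iota(\delta)$. This is impossible, because the product of these two numbers is totally positive.
\end{proof}

The second assertion of the theorem in the introduction is a special case of Theorem \ref{th:main}. The first is the following.

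\begin{corollary}
For every integer $n\ne0$, the class $[\cR]^n$ does not lie in $\cW_0$.
\end{corollary}

\begin{proof}
We may assume $n\ge1$. Suppose that $[\cR]^n=[\cM]$, where $\cM$ is a product of generators of $\cW_0$ and their reverses. Then
\[
[\cR]=[\cM\boxtimes(\cR^{\rev})^{\boxtimes(n-1)}].
\]
By Proposition \ref{prop:R}, $\cR$ is the completely anisotropic representative of this class. Hence it is a condensation of $\cM\boxtimes(\cR^{\rev})^{\boxtimes(n-1)}$. This contradicts parts (1) and (2) of Theorem \ref{th:main}.
\end{proof}

\begin{corollary}
Starting from the categories $SU(N)_k$ and pointed modular categories, one cannot reach $\cR$ by any finite sequence of the following operations: Deligne product, reversal, zesting for the universal grading, condensation, and passage to a category that condenses to the given one. The last operation includes gauging by a finite group.
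\end{corollary}

\begin{proof}
Each operation keeps the Witt class inside $\cW_0$. For zesting this is Lemma \ref{lem:zesting}.
\end{proof}

\begin{remark}
A negative answer to the question of \cite{DMNO} would follow from excluding the factors left by Theorem \ref{th:main}. For a given $(\mfg,k)$, condition (3) involves at most $7^b|\Delta_+|$ weights, where $7^b$ is the largest power of $7$ dividing $k+h^\vee$. It can therefore be tested even when the category has enormous rank.

Our argument stops at this point because outside type $A$ the self-dual roots are not mutually orthogonal. The dimension \eqref{eq:qdim} then remains a long product modulo squares, and Lemma \ref{lem:sines} does not apply. We do not claim that condition (3) has no solutions in those types.
\end{remark}

\end{document}
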